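\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\k{{\Bbbk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\brac}[1]{\{#1\}}
\newcommand{\tA}{\widetilde{A}}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{stand}{Standing Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A Casimir element and complete reducibility]{A Casimir element and complete reducibility for quantized symplectic oscillator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Gan, Guay and Khare for complete reducibility of the finite dimensional modules over a quantized symplectic oscillator algebra of rank 1. The proof uses an explicit central element, although the center had been stated to be trivial.
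\end{abstract}
\maketitle

\section{Introduction}

The symplectic oscillator algebras of rank 1, studied by Khare in \cite{Kh}, are the infinitesimal Hecke algebras of $\mathfrak{sl}_2$ in the sense of \cite{EGG}. In \cite{GGK}, Gan, Guay and Khare introduced their $q$-analogues. They determined when all finite dimensional modules are completely reducible \cite[Theorem 10.1]{GGK}, and showed that this does happen. Their proof passes through the action of the raising operators on Verma modules, the composition series of these modules in the integer and non-integer cases, a duality functor, and a block decomposition of category $\calo$.

We show that none of this structure theory is needed. One commutation relation yields a Casimir element, and the classical proof of Weyl's theorem for $\mathfrak{sl}_2$ then applies.

Let $\k$ be a field of characteristic different from $2$, and let $q\in\k^\times$ satisfy $q^2\ne1$. We write $\brac{a}=(a-a^{-1})/(q-q^{-1})$. Let $U=U_q(\mathfrak{sl}_2)$, with generators $E,F,K^{\pm1}$ and relations
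\[
KEK^{-1}=q^2E,\qquad KFK^{-1}=q^{-2}F,\qquad [E,F]=\brac{K}.
\]

\begin{definition}[\cite{GGK}]
For a central element $C_0$ of $U$, the \emph{quantized symplectic oscillator algebra} $A$ is obtained by adjoining to $U$ two generators $X,Y$ such that
\begin{gather}
\begin{aligned}
EX&=qXE, & FX&=YK^{-1}+XF, & KX&=qXK,\\
EY&=X+q^{-1}YE,\quad & FY&=YF, & KY&=q^{-1}YK,
\end{aligned}\label{cross}\\
qYX-XY=C_0.\label{osc}
\end{gather}
\end{definition}

We use no result of \cite{GGK}. From standard facts about $U$ and smash products, we prove the following, with $q$ not a root of unity after the first item:
\begin{itemize}
\item The PBW Theorem for $A$. (Theorem \ref{PBW})
\item The existence of a central element $\Omega$, which acts on the Verma module of highest weight $r$ by an explicit Laurent polynomial $G(r)$. (Theorem \ref{center})
\item The classification of the finite dimensional simple modules. (Theorem \ref{fd})
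\item The criterion for complete reducibility, which is our main goal. (Theorem \ref{weyl})
\item Complete reducibility for every $C_0$ of degree one in the Casimir element of $U$. In \cite{GGK} this is shown for the multiples of one such $C_0$, with $q$ transcendental. (Corollary \ref{linear})
\end{itemize}

Two statements of \cite{GGK} have to be corrected along the way. Theorem 11.1 there, that the center of $A$ is $\k$ when $C_0\neq0$, is false. Also, the bound $m\le n+1$ in condition (2) of Theorem 10.1 must read $m\le n+2$. Both points are justified in \S\ref{scex}.

\begin{remark}
Several of our ingredients have precedents.
\begin{enumerate}
\item For $q=1$, Tikaradze and Khare \cite{TK} found a central element by computing the commutators of $X,Y$ with all powers of the Casimir element of $\mathfrak{sl}_2$. In the quantum case, central elements are known for $C_0=0$ \cite{BL} and for scalar $C_0$ (see \cite[\S3.3]{LL}, where the result is attributed to Cai, Cheng and Liu). We have not found one in the literature for general $C_0$.

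\item The operator $D$ of \S\ref{scyc} is a step operator in the sense of Mickelsson \cite{Mi}. Up to scalars, it produces the vectors constructed recursively in \cite{Kh} and \cite[\S3]{GGK}. The relation \eqref{DX} is of the type studied by Smith \cite{Sm}, and \eqref{Om} is the usual Casimir operator of such a relation. It is also a deformed preprojective relation \cite{CBH}. Quivers were used in this way by Montarani \cite{Mon} for $q=1$, and by Liu and Li \cite[\S4]{LL} for $C_0=0$.

\item Our proof of the PBW Theorem is the case without overlaps of Bergman's argument \cite{Be}, carried out with coefficients in $U$. A proof through Koszul algebras is in \cite{WW}. \hfill$\Diamond$
\end{enumerate}
\end{remark}

\noindent{\bf Organization of the paper.}
The PBW Theorem occupies \S\ref{sPBW}. The basic commutation relation is proved in \S\ref{scyc}, and $\Omega$ is constructed in \S\ref{scenter}. We build finite dimensional modules in \S\ref{sfinite} and prove the criterion in \S\ref{sweyl}. The last section concerns only the two corrections.

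\section{PBW Theorem}\label{sPBW}

Let $\tA$ be the algebra defined like $A$, but without \eqref{osc}. It is the smash product $\k\langle X,Y\rangle\rtimes U$ attached to the two dimensional representation of $U$ and the coproduct
\[
E\mapsto E\otimes1+K\otimes E,\qquad F\mapsto F\otimes K^{-1}+1\otimes F,\qquad K\mapsto K\otimes K.
\]
Hence the words in $X,Y$ are a basis of $\tA$ as a right $U$-module, and moving an element of $U$ past a word preserves the length of the word.

\begin{lemma}\label{tau}
If $z$ is central in $U$, then $\tau(z):=qYzX-XzY$ commutes with $U$ in $\tA$.
\end{lemma}

\begin{proof}
It clearly commutes with $K$. For $E$ and $F$, subtract the two equations in each row:
\begin{align*}
E(qYzX)&=qXzX+qYzXE, & E(XzY)&=qXzX+XzYE,\\
F(qYzX)&=qYzYK^{-1}+qYzXF, & F(XzY)&=qYzYK^{-1}+XzYF.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{PBW}
The monomials $Y^bX^d$ are a basis of $A$ as a right $U$-module. The monomials $F^aY^bK^cX^dE^e$, with $a,b,d,e\ge0$ and $c\in\Z$, are a basis of $A$ over $\k$.
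\end{theorem}

\begin{proof}
We have $A=\tA/\tA\rho\tA$, where $\rho=XY-qYX+C_0$ commutes with $U$ by Lemma \ref{tau}. Let $B$ be the span of the $Y^bX^d$. Order the words by length, and then lexicographically with $Y<X$.

A word outside $B$ is uniquely of the form $Y^bX^d\cdot XY\cdot w$ with $w$ a word, and $Y^bX^d\rho w$ differs from it by a right $U$-combination of smaller words. So the elements $Y^bX^d$ and $Y^bX^d\rho w$ together form a right $U$-basis of $\tA$. Thus $\tA=BU\oplus B\rho\tA$, and
\[
\tA\rho\tA=BU\rho\tA+B\rho\tA\rho\tA=B\rho\tA .
\]
This proves the first assertion.

By the PBW Theorem for $U$ \cite[Theorem 1.5]{Ja}, the $Y^bX^dF^aK^cE^e$ are therefore a basis of $A$. Expand $F^aY^bK^cX^dE^e$ in this basis. We get $q^{cd}Y^bX^dF^aK^cE^e$, plus terms which have either a smaller total degree in $X,Y$, or the same total degree and a smaller power of $F$. This change of basis is triangular.
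\end{proof}

\section{Standard cyclic modules}\label{scyc}

\begin{stand}
For the rest of the paper, $q$ is not a root of unity, and $\eps$ denotes a sign. \hfill$\Diamond$
\end{stand}

The weight $\eps q^l$ then determines both $\eps$ and its \emph{exponent} $l$. For a module $M$ and $t\in\k^\times$, let $M_t$ be the $t$-eigenspace of $K$, and let $M_t^E$ be the kernel of $E$ in $M_t$. Put
\[
c_t=\frac{qt+q^{-1}t^{-1}}{(q-q^{-1})^2},\qquad\text{so that}\qquad
c_{q^{-2}t^{-1}}=c_t,\quad c_{qt}-c_{t/q}=\brac{qt}.
\]
We need three facts about $U$, all from \cite[Chapter 2]{Ja}.
\begin{enumerate}
\item[(U1)] The center of $U$ is generated by $C=FE+c_K$, which acts on $M_t^E$ by $c_t$. We write $C_0=p(C)$.
\item[(U2)] The Verma module $Z_C(t)$ of $U$ has a basis $F^au$, $a\ge0$, where $Ku=tu$, $Eu=0$ and $EF^au=\brac{q^a}\brac{q^{1-a}t}F^{a-1}u$. If $t=\eps q^n$ with $n\ge0$, the $F^au$ with $a>n$ span a submodule, and the quotient $V_C(t)$ is simple.
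\item[(U3)] Every finite dimensional $U$-module $M$ is a direct sum of modules $V_C(\eps q^n)$ with $n\geq0$. In particular, $M_t^E=0$ unless $t=\eps q^n$ with $n\ge0$.
\end{enumerate}

A \emph{maximal vector} of an $A$-module is a nonzero weight vector killed by $E$ and $X$. By Theorem \ref{PBW}, the Verma module
\[
Z(r)=A/(AE+AX+A(K-r))
\]
is free over $\k[F,Y]$ on a maximal vector $v_0$ of weight $r$. Its weights are the $q^{-i}r$ with $i\ge0$, and $Z(r)_r=\k v_0$. Hence it has a unique maximal submodule, and we denote the simple quotient by $V(r)$. By (U3), a nonzero finite dimensional $A$-module has a weight $t$ such that $qt$ and $q^2t$ are not weights, so it contains a maximal vector. Every finite dimensional simple module is therefore some $V(\eps q^n)$ with $n\ge0$.

Now set
\[
D=Y\brac{qK}-FX,\qquad g(t)=\brac{qt}\,p(c_t).
\]

\begin{lemma}\label{step}
Let $M$ be an $A$-module and $u\in M^E_t$. Then $Xu\in M^E_{qt}$ and $Du\in M^E_{t/q}$. Moreover,
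\begin{align}
DXu-XDu&=g(t)u,\label{DX}\\
\tau(C)u&=DXu+c_{t/q}\,p(c_t)u.\label{tauC}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{cross}, we have $EXu=0$, $EYu=Xu$ and $EFXu=\brac{qt}Xu$. Hence $EDu=0$. Next, $XFXu=FX^2u-(qt)^{-1}YXu$ and $q\brac{qt}+(qt)^{-1}=\brac{q^2t}$, so
\begin{equation}\label{aux}
q\brac{qt}YXu-XFXu=\brac{q^2t}YXu-FX^2u=DXu.
\end{equation}
Subtracting $XDu=\brac{qt}XYu-XFXu$ and using \eqref{osc} gives \eqref{DX}.

Finally, $CXu=c_{qt}Xu$ and $CYu=FXu+c_{t/q}Yu$. Thus
\[
\tau(C)u=q(c_{qt}-c_{t/q})YXu-XFXu+c_{t/q}(qYX-XY)u,
\]
and \eqref{tauC} follows from \eqref{aux} and \eqref{osc}.
\end{proof}

\section{Center}\label{scenter}

Since $g(q^{-2}t^{-1})=-g(t)$, the Laurent polynomial $g=\sum a_it^i$ has no constant term. Hence $G(t)=\sum_{i\neq0} a_it^i/(1-q^{-i})$ is the unique Laurent polynomial without constant term such that
\begin{equation}\label{G}
G(t)-G(t/q)=g(t).
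\end{equation}
The Laurent polynomial $G(q^{-3}t^{-1})$ has the same two properties, so
\begin{equation}\label{sym}
G(q^{-3}t^{-1})=G(t).
\end{equation}

The substitution $t\mapsto q^{-2}t^{-1}$ takes $G(t)+c_{t/q}\,p(c_t)$ to $G(t/q)+c_{qt}\,p(c_t)$, and these are equal by \eqref{G}. A Laurent polynomial fixed by this substitution is a polynomial in $c_t$. So there is a polynomial $h$ with
\[
h(c_t)=G(t)+c_{t/q}\,p(c_t).
\]

\begin{theorem}\label{center}
The element
\[
\Omega=h(C)+XCY-qYCX
\]
is central in $A$, and it acts on $Z(r)$ by the scalar $G(r)$.
\end{theorem}

\begin{proof}
By Lemma \ref{tau}, $\Omega=h(C)-\tau(C)$ commutes with $U$. For $u\in M_t^E$, in any module $M$, equations \eqref{tauC}, \eqref{DX} and \eqref{G} give
\begin{equation}\label{Om}
\Omega u=G(t)u-DXu=G(t/q)u-XDu.
\end{equation}
Apply the second expression to $Xu$ and the first to $Du$:
\[
\Omega Xu=G(t)Xu-XDXu=X\Omega u,\qquad
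\Omega Du=G(t/q)Du-DXDu=D\Omega u.
\]
With $P=[\Omega,X]$ and $Q=[\Omega,Y]$, this says that $Pu=0$ and $\brac{qt}Qu-FPu=0$.

Now take $t=q^n$ with $n\ge0$, so that $\brac{qt}\ne0$. Let
\[
M=A\otimes_UZ_C(t)=\bigoplus_{b,d}Y^bX^d\otimes Z_C(t),
\]
and let $u$ be the highest weight vector of $1\otimes Z_C(t)$. Then $Pu=Qu=0$. Since $QF=FQ$ and $PF=FP-QK^{-1}$, both $P$ and $Q$ kill every $F^au$. Write $P$ or $Q$ as $\sum Y^bX^dx_{bd}$ with $x_{bd}\in U$. It follows that each $x_{bd}$ annihilates $Z_C(q^n)$ for all $n\ge0$.

This forces $x_{bd}=0$. Indeed, let $x=\sum F^a\varphi_{ae}(K)E^e$ be a nonzero element of $U$, and fix the least $e$ that occurs. For $n\ge e$, (U2) shows that $xF^eu$ is a nonzero multiple of $\sum_a\varphi_{ae}(q^n)F^au$, and this vanishes for only finitely many $n$.

Thus $P=Q=0$, and $\Omega$ is central. Finally, $\Omega v_0=G(r)v_0$ by \eqref{Om}.
\end{proof}

\section{Finite dimensional modules}\label{sfinite}

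In $Z(r)$, put $v_i=D^iv_0$. This vector has weight $q^{-i}r$ and is killed by $E$. By \eqref{Om} and Theorem \ref{center},
\begin{equation}\label{Xv}
Xv_i=\big(G(q^{-i}r)-G(r)\big)v_{i-1}\qquad(i\ge1).
\end{equation}

\begin{proposition}\label{quot}
Let $r=\eps q^n$, and suppose that $G(q^{-j}r)=G(r)$ for some $1\le j\le n+1$.
\begin{enumerate}
\item The vector $v_j$ is maximal. Hence $V(q^{-j}r)$ is a subquotient of $Z(r)$.
\item $Z(r)$ has a quotient $M(r,j)$ which, as a $U$-module, is $\bigoplus_{i=0}^{j-1}V_C(q^{-i}r)$. The $i$th summand is generated by the image of $v_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $v_{i+1}=\brac{q^{1-i}r}Yv_i-FXv_i$, and $\brac{q^{1-i}r}\ne0$ for $i\le n$. Identify $Z(r)$ with $\k[F][Y]$. By \eqref{Xv} and induction, for $i\le n+1$ the polynomial $v_i$ has degree $i$ in $Y$ and leading coefficient in $\k^\times$. In particular $v_j\neq0$, and (1) follows from \eqref{Xv}.

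Since $v_j$ is maximal, $Av_j=\k[F,Y]v_j$. Division with remainder by $v_j$ gives
\[
L:=Z(r)/Av_j=\bigoplus_{i=0}^{j-1}\k[F]v_i\cong\bigoplus_{i=0}^{j-1}Z_C(\eps q^{n-i})
\]
as $U$-modules. Let $N\subset L$ be the $U$-submodule spanned by the $F^av_i$ with $a>n-i$. It remains to show that $N$ is an $A$-submodule, for then we take $M(r,j)=L/N$.

All weights of $N$ have exponent at most $-2$. By \eqref{cross}, $XN+YN$ is a $U$-submodule, and its weights have exponent at most $-1$. Its image in the finite dimensional $U$-module $L/N$ is therefore zero, by (U3).
\end{proof}

\begin{theorem}\label{fd}
The module $V(r)$ is finite dimensional if and only if $r=\eps q^n$ with $n\geq 0$, and $G(q^{-j}r)=G(r)$ for some $1\le j\le n+1$. For the least such $j$, we have $V(r)=M(r,j)$.
\end{theorem}

\begin{proof}
Let $V(r)$ be finite dimensional. By (U3), $r=\eps q^n$ with $n\ge0$, and $v_{n+1}$ maps to zero in $V(r)$. If $v_i$ is the first of our vectors to map to zero, then $1\le i\le n+1$, and $G(q^{-i}r)=G(r)$ by \eqref{Xv}.

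Conversely, given $j$, the module $V(r)$ is a quotient of $M(r,j)$, so it is finite dimensional. If $j$ is least, then $v_0,\dots,v_{j-1}$ have nonzero images in $V(r)$, by the previous paragraph. They generate the pairwise nonisomorphic simple $U$-summands of $M(r,j)$, so $M(r,j)\to V(r)$ is injective.
\end{proof}

\section{Semisimplicity}\label{sweyl}

We recall the notation in which the criterion is stated in \cite{GGK}. Let $T(r)$ be the class of $r$ under the equivalence relation on $\k^\times$ generated by the condition that $V(t)$ be a subquotient of $Z(s)$. The block $\calo(r)$ consists of the modules in category $\calo$ whose simple subquotients are among the $V(t)$ with $t\in T(r)$; only these simple objects matter here. For $m\ge2$, let
\begin{equation}\label{alpha}
\alpha_{r,m}=\sum_{j=0}^{m-2}\brac{q^{1-j}r}\,p(c_{q^{-j}r})=G(r)-G(q^{1-m}r),
\end{equation}
where the second equality comes from \eqref{G}.

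\begin{theorem}\label{weyl}
These five conditions on $A$ are equivalent.
\begin{enumerate}
\item Whenever $r=\eps q^n$ with $n\ge0$, there is an $s=\eps q^l$ with $l\ge-1$ such that $T(r)\subset\{r,s,(q^3s)^{-1},(q^3r)^{-1}\}$.
\item Whenever $r=\eps q^n$ with $n\ge0$, at most one $m$ with $2\le m\le n+2$ satisfies $\alpha_{r,m}=0$.
\item No block $\calo(r)$ contains two nonisomorphic finite dimensional simple modules.
\item All finite dimensional $A$-modules are completely reducible.
\item For each $\eps$, the sequence $G(\eps q^l)$, $l\ge-1$, takes no value three times.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r=\eps q^n$ with $n\ge0$, put
\[
S_+(r)=\{\eps q^l: l\ge-1,\ G(\eps q^l)=G(r)\}.
\]
Condition (5) says that all these sets have at most two elements. We first note two facts:
\begin{enumerate}
\item[(a)] $S_+(r)\subset T(r)\subset S_+(r)\cup\{(q^3s)^{-1}:s\in S_+(r)\}$.
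\item[(b)] For $t\in T(r)$, the module $V(t)$ is finite dimensional exactly when $t$ lies in $S_+(r)$ and is not its element of least exponent.
\end{enumerate}
The first inclusion in (a) is Proposition \ref{quot}(1). For the second, any $t\in T(r)$ lies in $q^\Z r$ and has $G(t)=G(r)$, by Theorem \ref{center}. Now use \eqref{sym}, noting that $t\mapsto(q^3t)^{-1}$ exchanges the exponents $\ge-1$ with those $\le-2$. Fact (b) is then Theorem \ref{fd}.

\smallskip
\noindent{\bf (1), (2) and (3) are each equivalent to (5).}
Of the four weights in (1), only $r$ and $s$ have exponent $\ge-1$. So (1) is equivalent to (5), by (a). By \eqref{alpha}, the roots $m$ in (2) correspond to the elements of $S_+(r)$ with exponent less than $n$. As $r$ may be taken to be the highest of any three such weights with equal $G$, (2) is equivalent to (5). Finally, a block containing a finite dimensional simple module is $\calo(r)$ for some $r=\eps q^n$ with $n\geq0$. By (b), it contains exactly $|S_+(r)|-1$ of them, so (3) is equivalent to (5).

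\smallskip
\noindent{\bf (4) implies (5).}
If (5) fails, there are $r=\eps q^n$ and $0<i<j\le n+1$ with $G(r)=G(q^{-i}r)=G(q^{-j}r)$. The finite dimensional module $M(r,j)$ is indecomposable, because it has a unique maximal submodule. It is not simple, because by Proposition \ref{quot} the image of $v_i$ is a maximal vector, and so generates a nonzero proper submodule.

\smallskip
\noindent{\bf (5) implies (4).}
Let $M\neq0$ be finite dimensional. The eigenvalues of $\Omega$ on $M$ lie in $\k$, since $\Omega$ is a scalar on each composition factor. Splitting $M$ into direct summands, we may assume that $\Omega$ has only one eigenvalue, and that all weights have the same sign $\eps$. The highest weights of the composition factors then lie in one set $S_+(r)$. By (5), (a) and (b), all the factors are isomorphic, say to $V(r)$.

Neither $qr$ nor $q^2r$ is a weight of $M$, so every nonzero $u\in M_r$ is maximal. Then $(Au)_r=\k u$, so $Au$ has just one composition factor and is simple. The quotient $M/AM_r$ does not have the weight $r$, so it is zero. Hence $M$ is a sum of simple modules.
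\end{proof}

\begin{corollary}\label{linear}
If $p$ has degree one, then all finite dimensional $A$-modules are completely reducible. If moreover $p(c_{\eps q^n})=0$ with $n\geq 0$, then $V(\eps q^n)$ has dimension $n+1$.
\end{corollary}

\begin{proof}
For any $p\ne0$, the symmetry \eqref{sym} shows that $G$ is a polynomial in
\[
y(t)=q^2t+q^{-1}t^{-1},
\]
and its degree in $y$ is $\deg p+1$. We have $y(s)=y(t)$ only if $s=t$ or $st=q^{-3}$, so the values $y(\eps q^l)$, $l\ge-1$, are distinct. Hence $|S_+(r)|\le\deg p+1$, and (5) holds when $\deg p=1$. The last assertion is Theorem \ref{fd} with $j=1$.
\end{proof}

\noindent{\bf Example.}
Let $q$ be transcendental over $\mathbb{Q}$, and let $C_0$ be a nonzero multiple of $C-c_q$, as in \cite[\S10]{GGK}. Then $G$ is quadratic in $y$, and $G(q)=G(1)$. Suppose that $G(\eps q^l)=G(\eps q^{l'})$ with $l>l'\ge-1$. The sum of the roots of a quadratic polynomial does not depend on its constant term, so
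\[
y(\eps q^l)+y(\eps q^{l'})=y(q)+y(1).
\]
Comparing the positive powers of $q$ gives $\eps=1$, $l=1$ and $l'=0$. Thus every finite dimensional module is a direct sum of copies of the two dimensional module $V(q)$. \hfill$\Diamond$

\section{Counterexamples}\label{scex}

We now justify the two corrections announced in the introduction.

\begin{enumerate}
\item \emph{The bound in Theorem \ref{weyl}(2) cannot be lowered to $n+1$.}
Let $q$ be transcendental over $\mathbb{Q}$, and let $C_0=(C-c_q)(C-c_1)$. Then $G(q)=G(1)=G(q^{-1})$, so complete reducibility fails. Here $G$ is cubic in $y$. Comparing sums of roots as in the Example shows that $q,1,q^{-1}$ is the only triple violating (5). Two roots of $\alpha_{r,m}$ with $2\le m\le n+1$ would give such a triple with all exponents nonnegative. So condition (2) as printed in \cite[Theorem 10.1]{GGK} holds, while (4) does not.

\item \emph{The center is not trivial when $C_0\ne0$.}
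In this case $G$ is not constant, so $\Omega\notin\k$ by Theorem \ref{center}. The error in the proof of \cite[Theorem 11.1]{GGK} lies in Case 2 of Step 1. In the notation used there, the product $XYb_1X$ contributes $qY\eta_{-1}(b_1)X^2$, and the factor $q$ is omitted. When it is restored, the decisive equation $(q-1)\eta_0(C_0)\eta_{-1}(b_1)=0$ of Step 2 becomes $0=0$.
\end{enumerate}

\end{document}
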